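\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kb}{{\overline k}}
\newcommand{\Spec}{\operatorname{Spec}}

\newcommand{\GeneralStatement}{A general member of $|\OO_Q(3)|$ is smooth and admissible.}
\newcommand{\ParamStatement}{Let $X\in|\OO_Q(3)|$ be smooth and admissible. Assume that $Q$
contains a plane defined over $k$ and that $X(k)\ne\emptyset$. Then there are a smooth
$k$-rational variety $Y$ and a smooth surjective morphism $Y\to X$ all of whose fibers are
geometrically integral. In particular, $X$ is unirational over $k$.}
\newcommand{\ArithStatement}{Under the hypotheses of Theorem~\ref{main}(2), the threefold $X$
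satisfies weak weak approximation if $k$ is a number field, and it has the Hilbert property
if $k$ is Hilbertian.}

\title[Approximation on the intersection of a quadric and a cubic]
{Weak weak approximation on the intersection of a quadric and a cubic in $\PP^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Colliot-Th\'el\`ene's conjecture on weak weak approximation for a general cubic
section $X$ of the split quadric in $\PP^5$ over a number field. One rational point of $X$, in
any position, suffices. It follows that a general Fano threefold of index one and genus four
satisfies weak weak approximation over every sufficiently large number field. These threefolds
are birationally rigid. Over any field of characteristic zero, we show that a rational point of
$X$ gives rise to a smooth surjection onto $X$ from a rational variety, with geometrically
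integral fibers.
\end{abstract}
\maketitle

\section*{Introduction}
Throughout, $k$ is a field of characteristic zero and $\kb$ is an algebraic closure. A smooth
variety $X$ over a number field $k$ satisfies \emph{weak weak approximation} if $X(k)$ is dense
in $\prod_{v\notin S}X(k_v)$ for some finite set $S$ of places. Colliot-Th\'el\`ene conjectured
that every smooth $k$-unirational variety has this property. The conjecture would solve the
inverse Galois problem, see \cite[\S3.5]{Serre}. Colliot-Th\'el\`ene and Sansuc also asked
whether a unirational variety over a Hilbertian field has the \emph{Hilbert property}, that is,
whether its rational points form a set that is not thin \cite[p.~190]{CTS}.

Swinnerton-Dyer proved the conjecture for smooth cubic surfaces \cite{SD}. Demeio and Streeter
treated del Pezzo surfaces of low degree with conic fibrations \cite{DS}. Demeio, Streeter and
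Winter treated del Pezzo surfaces of degree two with a sufficiently general rational point
\cite{DSW}.

This paper concerns the smooth intersections $X=Q\cap C$ of a quadric and a cubic in $\PP^5$.
They are Fano threefolds of Picard number one, index one, degree six and genus four. Their
unirationality over $\kb$ goes back to Enriques \cite{Enr}. A general such threefold is
birationally rigid \cite{IP}. It is therefore birational neither to a conic bundle nor to a del
Pezzo fibration, and the known results for conics and for surfaces cannot be applied fiber by
fiber. The circle method for a quadric and a cubic needs many more than six variables, see
\cite{BDH}.

Our generality assumption is explicit. Suppose that $Q$ is smooth. The lines on $Q$ through a
point $x\in X$ form a surface $\Sigma_x$, geometrically isomorphic to $\PP^1\times\PP^1$. A
general one meets $X$ in $x$ and two further points. The condition that these two points
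coincide is an equation of bidegree $(4,4)$ on $\Sigma_x$, whose zero scheme we call $D_x$. We
say that $X$ is \emph{admissible} if $D_x$ is an integral curve for every $x\in X(\kb)$.

\begin{mainresult}\label{main}
Let $Q\subset\PP^5_k$ be a smooth quadric.
\begin{enumerate}
\item \GeneralStatement
\item \ParamStatement
\item \ArithStatement
\end{enumerate}
\end{mainresult}

The plane and the point exist over a finite extension of $k$. Hence every admissible $X$ over a
number field satisfies weak weak approximation over all number fields containing a suitable
fixed one.

The passage from (2) to (3) is a standard application of the Lang--Weil estimates, and we
follow \cite[\S2]{DSW} for it. The plan of iterating a tangent construction until the fibers of
the resulting parametrization become irreducible comes from \cite{SD,DS,DSW}. For the use of
families of rational curves to disconnect no prescribed cover, see also Koll\'ar's work on
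fundamental groups \cite{Kol00}, where the parameter spaces need not be rational. The arguments
for surfaces rely on conic fibrations or on a composition law for general pairs of points. We
use neither.

Our only tool is Enriques' correspondence $T$. It consists of the triples $(y,x,\lambda)$ in
which $\lambda$ is a line on $Q$ cutting out the divisor $2y+x$ on $X$. Write $a$ and $b$ for
its projections to $y$ and to $x$. The fibers of $a$ are open subsets of conics, and the fibers
of $b$ are open subsets of the curves $D_x$. The main geometric fact is that
$a(b^{-1}(Z))$ has dimension $\dim Z+1$ for every irreducible closed subset $Z\ne X$.

We use this fact three times. First, three steps along $T$ lead from any rational point to a
dominant parametrization. Next, each further step lowers the number of components of the
geometric generic fiber, as long as this number exceeds one. Finally, each step lowers the
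dimension of the locus where the fiber is empty or reducible.

Section~\ref{sec:general} proves (1) by counting parameters. Section~\ref{sec:param} proves
(2), and Section~\ref{sec:points} proves (3).

\section{Admissible cubic sections of a quadric}\label{sec:general}

\begin{theorem}[Theorem~\ref{main}(1)]\label{thm:general}
\GeneralStatement
\end{theorem}

\subsection{The lines through a point}\label{subsec:lines}
We write $C$ also for a cubic form defining $X$ on $Q$, and $\perp$ for polarity with respect
to $Q$. Let $K$ be an extension of $k$ and let $x\in X(K)$. The lines on $Q$ through $x$ lie in
the tangent hyperplane $x^\perp$. We choose a subspace $\PP^3\subset x^\perp$ missing $x$.
These lines are then parametrized by the smooth quadric surface $\Sigma_x=Q\cap\PP^3$. For
$z\in\Sigma_x$ we have
\begin{equation}\label{eq:expansion}
 C(sx+tz)=t\bigl(q_1(z)s^2+q_2(z)st+q_3(z)t^2\bigr),
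\end{equation}
where $q_i\in H^0(\Sigma_x,\OO(i))$. The form $q_1$ is the restriction of the differential of
$C$ at $x$. Thus $X$ is smooth at $x$ if and only if $q_1\ne0$. In that case we set
\begin{equation}\label{eq:curves}
 \Gamma_x=\{q_1=0\}\subset\Sigma_x,\qquad
 D_x=\{q_2^2-4q_1q_3=0\}\subset\Sigma_x.
\end{equation}
As subschemes of the variety of lines through $x$, these do not depend on the choices made.
The curve $\Gamma_x$ is a plane section of a smooth quadric surface, so it is a reduced conic.
The lines through $x$ contained in $X$ are the common zeros of $q_1,q_2,q_3$. They all belong
to $\Gamma_x\cap D_x$.

\subsection{A dimension count}
In this subsection we work over $\kb$. Set $V_{i,j}=H^0(\PP^1\times\PP^1,\OO(i,j))$. We call a
nonzero form reducible if it is a product of two nonconstant forms, possibly equal.

\begin{lemma}\label{lem:count}
The triples $(q_1,q_2,q_3)\in(V_{1,1}\setminus\{0\})\times V_{2,2}\times V_{3,3}$ for which
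$\delta=q_2^2-4q_1q_3$ is zero or reducible form a subset of codimension at least four.
\end{lemma}
\begin{proof}
Fix $q_1$ and let $\Gamma=\{q_1=0\}$. The restrictions of forms in $V_{2,2}$ to $\Gamma$ make
up the space $R=V_{2,2}/q_1V_{1,1}$, of dimension five. Set
\[
 A=\{(r,\delta)\in R\times V_{4,4}\mid \delta|_\Gamma=r^2\}.
\]
For given $r$, the form $\delta$ ranges over a coset of $q_1V_{3,3}$. Hence
$\dim A=5+16=21$. The map $(q_2,q_3)\mapsto(q_2|_\Gamma,\,q_2^2-4q_1q_3)$ sends
$V_{2,2}\times V_{3,3}$ onto $A$, and all its fibers have dimension four. Let $A'\subset A$ be
the subset where $\delta$ is zero or reducible. The forms $q_1$ with $\Gamma$ singular lie on a
hypersurface. It therefore suffices to prove that $\dim A'\le17$ for smooth $\Gamma$ and that
$\dim A'\le18$ for singular $\Gamma$.

Consider first the pairs for which $\delta$ vanishes on a component of $\Gamma$. If $\Gamma$
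is smooth, then $r=0$, and these pairs depend on $16$ parameters. If $\Gamma$ is a pair of
lines, then $r$ vanishes on one of them. This imposes three conditions on $r$ and leaves $18$
parameters.

Now suppose that $\delta=FG$ vanishes on no component of $\Gamma$, where $F$ and $G$ are
nonconstant and $F$ has bidegree $(i,j)$. Since $\Gamma$ is reduced, $\delta$ determines $r$ up
to finitely many choices. The products $FG$ form a family of dimension at most
\[
 (i+1)(j+1)+(5-i)(5-j)-1=17+2(i-2)(j-2).
\]
After interchanging $F$ and $G$ if necessary, this exceeds $17$ only when $(i,j)$ is $(1,0)$,
$(0,1)$ or $(1,1)$. In these three cases we count differently. The form $F$, up to a scalar,
depends on $(i+1)(j+1)-1$ parameters. The section $r$ vanishes on the nonempty set
$\Gamma\cap\{F=0\}$, so it depends on at most four more. The equation $FG|_\Gamma=r^2$ then
determines $G|_\Gamma$, and hence determines $G$ modulo $q_1V_{3-i,3-j}$. The total is at most
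$1+4+12=17$ in the first two cases and $3+4+9=16$ in the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $E=H^0(Q,\OO_Q(3))$. For fixed $x\in Q$, the cubics vanishing at $x$ form a hyperplane in
$E$. The linear map $C\mapsto(q_1,q_2,q_3)$ from this hyperplane to
$V_{1,1}\times V_{2,2}\times V_{3,3}$ is surjective. Indeed, every section of
$\OO_{\Sigma_x}(i)$ is the restriction of a form of degree $i$ on $\PP^3$.

Consider the pairs $(C,x)\in E\times Q$ such that $x$ is a smooth point of $\{C=0\}\subset Q$
and $D_x$ is not an integral curve. By Lemma~\ref{lem:count}, they form a set of dimension at
most
\[
 \dim Q+(\dim E-1)-4=\dim E-1.
\]
Its image in $E$ is not dense. Bertini's theorem gives smoothness of a general member, and the
theorem follows.
\end{proof}

\section{A parametrization with integral fibers}\label{sec:param}

\begin{theorem}[Theorem~\ref{main}(2)]\label{thm:param}
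\ParamStatement
\end{theorem}

We keep these hypotheses for the whole section. By the Lefschetz theorems, $X_\kb$ is simply
connected and its Picard group is generated by $\OO_X(1)$. By adjunction, $-K_X=\OO_X(1)$.

\subsection{The tangent correspondence}

\begin{notation}\label{not:T}
Let $T$ be the scheme of triples $(y,x,\lambda)$ with the following properties: $\lambda$ is a
line on $Q$ not contained in $X$, the points $y,x$ lie on $\lambda$, and $C|_\lambda$ vanishes
on the divisor $2y+x$. We allow $y=x$. We define $a,b:T\to X$ by
\[
 a(y,x,\lambda)=y,\qquad b(y,x,\lambda)=x.
\]
\end{notation}

\begin{lemma}\label{lem:projections}
The scheme $T$ is geometrically integral of dimension four, and $a$ and $b$ are flat and
surjective. Moreover, the following statements hold.
\begin{enumerate}
\item Every fiber of $b$ is a geometrically integral curve. For $x\in X(\kb)$, the fiber
$b^{-1}(x)$ is a dense open subscheme of $D_x$.
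\item For every extension $K$ of $k$ and every $y\in X(K)$, the fiber $a^{-1}(y)$ is the dense
open subscheme of $\Gamma_y$ formed by the lines not contained in $X$. Every irreducible
component of $\Gamma_y$ is isomorphic to $\PP^1_K$.
\item The generic fiber of $a$ is a dense open subscheme of $\PP^1_{k(X)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in X(\kb)$. The curve $D_x$ is integral of bidegree $(4,4)$, while $\Gamma_x$ has
bidegree $(1,1)$. Thus $\Gamma_x\cap D_x$ is finite, and only finitely many lines on $X$ pass
through $x$. By semicontinuity of fiber dimension, the last assertion holds at every geometric
point of $X$.

By \eqref{eq:expansion}, a point of $b^{-1}(x)$ consists of a point $z\in\Sigma_x$ and a double
root of the nonzero binary form $q_1(z)s^2+q_2(z)st+q_3(z)t^2$. The scheme of nonzero binary
quadratic forms with a marked double root maps isomorphically onto the punctured discriminant
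cone. Hence $b^{-1}(x)$ is obtained from $D_x$ by removing the lines contained in $X$. This
proves (1) over closed points. It follows over all points, since the locus where the fiber is a
geometrically integral curve is constructible \cite[\S9]{EGA}.

The surfaces $\Sigma_y$ form a smooth family over $X$. The conics $\Gamma_y$ form a relative
effective Cartier divisor $\mathcal K$ in this family. Thus $\mathcal K$ is flat over $X$ and
Cohen--Macaulay of pure dimension four. On the open subset of $\mathcal K$ where
$\lambda\not\subset X$, the form $C|_\lambda$ is the product of the square of an equation of $y$
and a nonzero linear form. The zero of this linear form is $x$. This identifies $T$ with that
open subset. So $a$ is flat and surjective, with the fibers described in (2).

Since $T$ is Cohen--Macaulay, $X$ is smooth, and all fibers of $b$ are curves, $b$ is flat as
well. Its fibers are geometrically integral, and therefore so is $T$.

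The quadratic form defining $Q$ is hyperbolic, because $Q$ contains a plane defined over $k$.
By Witt's cancellation theorem, $\Sigma_y\simeq\PP^1_K\times\PP^1_K$ for every $y\in X(K)$. A
divisor of bidegree $(1,1)$ is either the graph of an isomorphism or the union of two lines, one
from each ruling. In the second case both lines are defined over $K$. This completes the proof
of (2). The generic fiber of $a$ is irreducible because $T$ is, so (3) follows from (2).
\end{proof}

\subsection{Growth of subvarieties}
In this subsection we work over $\kb$. If $Z\subset X$ is closed and irreducible, then
$b^{-1}(Z)$ is irreducible of dimension $\dim Z+1$ by Lemma~\ref{lem:projections}. We call a
map generically finite if it is so onto the closure of its image.

\begin{proposition}\label{prop:growth}
For every irreducible closed subset $Z\ne X$, the restriction of $a$ to $b^{-1}(Z)$ is
generically finite.
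\end{proposition}
\begin{proof}
\emph{The case of a point.}
Let $Z=\{x\}$. On $b^{-1}(x)$, the equality $y=x$ forces $q_1(z)=0$. It therefore holds at only
finitely many points. At the other points, $y$ determines $\lambda$. Hence $a$ is nonconstant on
the irreducible curve $b^{-1}(x)$. It follows that $(a,b):T\to X\times X$ has finite fibers.

Let $P_x$ be the closure of $a(b^{-1}(x))$. It is an irreducible curve in $x^\perp$, and
projection from $x$ maps it dominantly to $D_x$. An integral curve of bidegree $(4,4)$ lies in
no plane. Consequently,
\begin{equation}\label{eq:span}
 x\text{ and }P_x\text{ together span the hyperplane }x^\perp.
\end{equation}

\smallskip\noindent\emph{The case of a curve.}
Suppose that the assertion fails for a curve $Z$. Then the closure of $a(b^{-1}(Z))$ is an
irreducible curve $P$, and $P_x=P$ for every $x\in Z$. Let $M$ be the linear span of $P$. By
\eqref{eq:span}, we have $\dim M\ge3$ and $Z\subset M^\perp$. Since $\dim M^\perp=4-\dim M$, we
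conclude that $\dim M=3$ and that $Z=M^\perp$ is a line. This line lies on $Q$, so
$Z\subset Z^\perp=M$. For $x\in Z$, the span of $x$ and $P_x$ is therefore $M$. This
contradicts \eqref{eq:span}.

\smallskip\noindent\emph{The case of a surface.}
Lines on $X$ have anticanonical degree one. A general member of a covering family of rational
curves is free, so its anticanonical degree is at least two \cite[\S II.3]{Kol96}. Hence a
general point $y\in X$ lies on no line of $X$. For such $y$, the fiber $a^{-1}(y)$ is the whole
conic $\Gamma_y$. Since $(a,b)$ has finite fibers, $b(\Gamma_y)$ is a complete curve. The
surface $Z$ is an ample divisor, so it meets this curve. Thus $y\in a(b^{-1}(Z))$, and the
threefold $b^{-1}(Z)$ dominates $X$ under $a$.
\end{proof}

\begin{lemma}\label{lem:forward}
Let $W\subset T$ be an irreducible closed subset with $\dim a(W)<\dim W\le3$. Then the
restriction of $b$ to $W$ is generically finite.
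\end{lemma}
\begin{proof}
Otherwise the closure $Z$ of $b(W)$ has dimension $\dim W-1\le2$. Then $W=b^{-1}(Z)$, since
both sets are irreducible of the same dimension. By Proposition~\ref{prop:growth}, we would have
$\dim a(W)=\dim W$.
\end{proof}

\subsection{Unirationality from one point}

\begin{lemma}\label{lem:unirational}
There is a dominant rational map $(\PP^1)^3\dashrightarrow X$ defined over $k$.
\end{lemma}
\begin{proof}
We construct generically finite rational maps $\psi_d:(\PP^1)^d\dashrightarrow X$ over $k$ for
$0\le d\le3$. Any point of $X(k)$ serves as $\psi_0$. Given $\psi_d$ with $d\le2$, let $K$ be
the function field of $(\PP^1)^d$ and regard $\psi_d$ as a point $y\in X(K)$. By
Lemma~\ref{lem:projections}(2), we can parametrize a component of $a^{-1}(y)$ by $\PP^1_K$. This
gives a generically finite rational map $\theta:(\PP^1)^{d+1}\dashrightarrow T$ lifting
$\psi_d$. The closure $W$ of its image over $\kb$ satisfies $\dim W=d+1$ and $\dim a(W)=d$. By
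Lemma~\ref{lem:forward}, we may take $\psi_{d+1}=b\circ\theta$.
\end{proof}

\subsection{Connecting the fibers}
Let $T'\subset T$ be the open subset where $b$ is smooth. Since $b$ is flat with geometrically
integral fibers, $T'$ is dense in every fiber of $b$. Thus $b:T'\to X$ is smooth and surjective,
and its fibers are geometrically integral curves.

\begin{definition}\label{def:step}
A \emph{parametrization} of $X$ is a smooth morphism $\varphi:Y\to X$, not necessarily
surjective, from a smooth $k$-rational variety $Y$. Its \emph{successor} is the morphism
\[
 \varphi^+:Y^+=Y\times_{\varphi,X,a}T'\longrightarrow T'\xrightarrow{\ b\ }X.
\]
We denote by $n(\varphi)$ the number of irreducible components of the geometric generic fiber
of $\varphi$. We denote by $B(\varphi)\subset X_\kb$ the set of scheme points over which the
geometric fiber of $\varphi$ is empty or reducible.
\end{definition}

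The set $B(\varphi)$ is constructible \cite[Th\'eor\`eme~9.7.7]{EGA}.

\begin{lemma}\label{lem:successor}
The successor of a parametrization is a parametrization.
\end{lemma}
\begin{proof}
The projection $Y^+\to T'$ is a base change of $\varphi$. Hence $\varphi^+$ is smooth, and so is
$Y^+$. The projection $Y^+\to Y$ is flat, so every component of $Y^+$ dominates $Y$. Since
$\varphi$ is dominant, Lemma~\ref{lem:projections}(3) shows that the generic fiber of
$Y^+\to Y$ is a dense open subscheme of $\PP^1_{k(Y)}$. Thus $Y^+$ is irreducible and birational
to $Y\times\PP^1$.
\end{proof}

\begin{lemma}\label{lem:generic}
If $n(\varphi)>1$, then $n(\varphi^+)<n(\varphi)$.
\end{lemma}
\begin{proof}
We extend scalars to $\kb$. Let $K=\kb(X)$, and let $L$ be the algebraic closure of $K$ in
$\kb(Y)$. Then $[L:K]=n(\varphi)$, and the generic fiber of $\varphi$ is a geometrically
integral variety over $L$. Let $N$ be the function field of the geometric generic fiber of $b$.
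It is obtained from $\kb(T)$ by extending the field of constants $b^*K$ to its algebraic
closure. We regard $N$ as an extension of $K$ through the \emph{other} projection $a$.

The geometric generic fiber of $\varphi^+$ is smooth over that of $b|_{T'}$. Hence each of its
components dominates this curve. These components therefore correspond to those of
$Y\times_X\Spec N$, and so to the factors of the \'etale $N$-algebra $L\otimes_KN$. Thus
$n(\varphi^+)\le n(\varphi)$. If equality holds, then $L\otimes_KN$ is a product of copies of
$N$, and the Galois closure $\widetilde L$ of $L/K$ embeds in $N$ over $K$. We show that this is
impossible.

Since $X$ is simply connected and $L\ne K$, purity of the branch locus gives a prime divisor
$Z\subset X$ that ramifies in $\widetilde L$. As $\widetilde L/K$ is Galois, every valuation of
$\widetilde L$ above $Z$ is ramified. Let $W$ be a component of $a^{-1}(Z)$. The morphism $a$ is
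flat, with reduced curves as fibers. Hence $W$ has dimension three, it dominates $Z$, and $a$ is
smooth at its generic point. So $W$ defines a discrete valuation $v_W$ of $\kb(T)$, and a local
equation of $Z$ pulls back under $a$ to a uniformizer.

By Lemma~\ref{lem:forward}, $W$ dominates $X$ under $b$. Thus $v_W$ is trivial on $b^*K$. An
algebraic extension of constants is unramified in characteristic zero, so $v_W$ extends to a
discrete valuation of $N$ with the same uniformizer. This valuation lies above $Z$ with
ramification index one. Its restriction to $\widetilde L$ would be unramified over $Z$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:special}
Assume that $n(\varphi)=1$. If $Z$ is the closure of a point of $B(\varphi^+)$, then
$B(\varphi)$ contains a point whose closure has dimension $\dim Z+1$. In particular,
$n(\varphi^+)=1$.
\end{lemma}
\begin{proof}
Let $\xi\in B(\varphi^+)$ be the generic point of $Z$. Let $\zeta$ be the generic point of the
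fiber $b^{-1}(\xi)$, which is also the generic point of $b^{-1}(Z)$. The geometric fiber of
$\varphi^+$ over $\xi$ is smooth over the corresponding geometric fiber of $b|_{T'}$, an
integral curve. If $a(\zeta)\notin B(\varphi)$, then the generic fiber of this smooth morphism
is nonempty and irreducible. Its source is then nonempty and irreducible too, contrary to the
choice of $\xi$. Hence $a(\zeta)\in B(\varphi)$.

Since $a$ is dominant and $B(\varphi)$ does not contain the generic point of $X_\kb$, we have
$Z\ne X_\kb$. By Proposition~\ref{prop:growth}, the closure of $a(\zeta)$ has dimension
$\dim Z+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
By generic smoothness, the map of Lemma~\ref{lem:unirational} restricts to a parametrization on
a dense open subset of $(\PP^1)^3$. We replace it repeatedly by its successor. By
Lemmas~\ref{lem:successor} and~\ref{lem:generic}, we reach a parametrization $\varphi$ with
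$n(\varphi)=1$. The closure of each point of $B(\varphi)$ then has dimension at most two. By
Lemma~\ref{lem:special}, this bound drops by one at each further step. Hence
$B(\varphi^{+++})$ is empty. All geometric fibers of $\varphi^{+++}$ are smooth, nonempty and
irreducible, as required.
\end{proof}

\section{Rational points}\label{sec:points}

\begin{theorem}[Theorem~\ref{main}(3)]\label{thm:points}
\ArithStatement
\end{theorem}

\begin{proof}
Let $\varphi:Y\to X$ be the morphism of Theorem~\ref{thm:param}. Suppose first that $k$ is a
number field. We choose a finite set $S$ of places, containing the archimedean ones, such that
$\varphi$ extends to a morphism $\mathcal Y\to\mathcal X$ of schemes of finite type over
$\OO_{k,S}$. After enlarging $S$, we may assume that $\mathcal X$ is projective and that this
morphism is smooth and surjective with geometrically integral fibers. The Lang--Weil estimates
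\cite{LW} are uniform in such a family; see \cite[\S2.2]{DSW} for details. Enlarging $S$ once
more, we find that $\mathcal Y(\mathbb F_v)\to\mathcal X(\mathbb F_v)$ is surjective for every
$v\notin S$, where $\mathbb F_v$ is the residue field.

For such $v$, a point of $X(k_v)$ extends to a point of $\mathcal X(\OO_v)$. Its reduction lifts
to $\mathcal Y(\mathbb F_v)$, and by Hensel's lemma the point itself lifts to
$\mathcal Y(\OO_v)$. Thus $Y(k_v)\to X(k_v)$ is surjective for every $v\notin S$.

Take points $x_v\in X(k_v)$ at finitely many places outside $S$, and lift them to points
$y_v\in Y(k_v)$. The smooth $k$-rational variety $Y$ satisfies weak approximation. Hence there
is a point $y\in Y(k)$ arbitrarily close to all the $y_v$. Its image $\varphi(y)\in X(k)$
approximates the $x_v$.

Suppose now that $k$ is Hilbertian. Then the $k$-rational variety $Y$ has the Hilbert property.
This property passes to the target of a dominant morphism with geometrically integral generic
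fiber, see \cite[Proposition~7.13]{CTS} or \cite[\S2.1]{DSW}. So $X$ has it as well.
\end{proof}

\medskip
\par\noindent\textit{Remark.}
The hypotheses of Theorem~\ref{thm:points} can be met over every $k$, including $\mathbb Q$.
Fix a split quadric $Q$ and a point $x\in Q(k)$. The automorphism group of $Q_\kb$ is transitive
and preserves admissibility. By Theorem~\ref{thm:general}, a general cubic section through $x$
is therefore smooth and admissible.

We have not treated the smooth members that fail to be admissible. When $Q$ contains no plane
defined over $k$, the conics $\Gamma_y$ may lack rational points, and we obtain the conclusion
only after a finite extension. Finally, the proof says nothing about approximation at the places
of $S$.

\begin{thebibliography}{DSW}

\bibitem[BDH]{BDH} T.~D.~Browning, R.~Dietmann, and D.~R.~Heath-Brown,
\emph{Rational points on intersections of cubic and quadric hypersurfaces},
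J. Inst. Math. Jussieu \textbf{14} (2015), 703--749.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc,
\emph{Principal homogeneous spaces under flasque tori: applications},
J. Algebra \textbf{106} (1987), 148--205.

\bibitem[DS]{DS} J.~L.~Demeio and S.~Streeter,
\emph{Weak approximation for del Pezzo surfaces of low degree}, arXiv:2111.11409.

\bibitem[DSW]{DSW} J.~L.~Demeio, S.~Streeter, and R.~Winter,
\emph{Weak weak approximation and the Hilbert property for degree-two del Pezzo surfaces},
arXiv:2303.09299.

\bibitem[EGA]{EGA} A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV, Troisi\`eme partie},
Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[En]{Enr} F.~Enriques,
\emph{Sopra una involuzione non razionale dello spazio},
Rend. Accad. Lincei (5) \textbf{21} (1912), 81--83.

\bibitem[IP]{IP} V.~A.~Iskovskikh and A.~V.~Pukhlikov,
\emph{Birational automorphisms of multidimensional algebraic manifolds},
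J. Math. Sci. \textbf{82} (1996), 3528--3613.

\bibitem[Ko1]{Kol96} J.~Koll\'ar,
\emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[Ko2]{Kol00} J.~Koll\'ar,
\emph{Fundamental groups of rationally connected varieties},
Michigan Math. J. \textbf{48} (2000), 359--368.

\bibitem[LW]{LW} S.~Lang and A.~Weil,
\emph{Number of points of varieties in finite fields},
Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Se]{Serre} J.-P.~Serre,
\emph{Topics in Galois theory}, 2nd ed., A K Peters, Wellesley, 2008.

\bibitem[SD]{SD} P.~Swinnerton-Dyer,
\emph{Weak approximation and $R$-equivalence on cubic surfaces},
in: Rational points on algebraic varieties, Progr. Math. \textbf{199},
Birkh\"auser, Basel, 2001, 357--404.

\end{thebibliography}
\end{document}
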